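\documentclass[12pt]{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue,urlcolor=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\p}{\partial}
\newcommand{\eps}{\varepsilon}

\title[A Short Proof of the $H^s$ Bounds for DNLS]{A Short Proof of the $H^s$ Bounds for the Derivative Nonlinear Schr\"odinger Equation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the theorem of Bahouri, Leslie, and Perelman that solutions of the derivative nonlinear Schr\"odinger equation on the line stay bounded in $H^s$, for every $s\ge\frac12$. The argument uses one scalar Riccati equation and a finite difference in its parameter.
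\end{abstract}

\maketitle

\section{Introduction}

This note concerns the size, for large times, of solutions to the derivative nonlinear Schr\"odinger equation (DNLS)
\begin{equation}\label{e:DNLS}
\begin{cases}
i\p_t u+\p_x^2u=-i\p_x(|u|^2u), & (t,x)\in\R\times\R,\\
u|_{t=0}=u_0\in H^s(\R), & s\ge\frac12 .
\end{cases}
\end{equation}
The equation comes from plasma physics~\cite{MOMT,Mjolhus}, and its complete integrability was discovered by Kaup and Newell~\cite{KN}. The mass $\|u\|_{L^2}^2$ is conserved, and it is also unchanged by the scaling symmetry $u\mapsto\sqrt\mu\,u(\mu^2t,\mu x)$.

We first recall the relevant literature. The local theory in $H^s$, $s\ge\frac12$, is due to Takaoka~\cite{Takaoka}. Global $H^1$ solutions were obtained for mass below $2\pi$ by Hayashi--Ozawa~\cite{HO}, and for mass below $4\pi$ by Wu~\cite{Wu}. Large data were treated in weighted spaces by Jenkins--Liu--Perry--Sulem~\cite{JLPS}, in $H^{1/2}$ by Bahouri--Perelman~\cite{BP}, and in $L^2$ by Harrop-Griffiths--Killip--Ntekoume--Vi\c{s}an~\cite{HGKNV}. Uniform-in-time $H^\sigma$ bounds with $0<\sigma<\frac12$ were proved for small mass by Klaus--Schippa~\cite{KS}, for mass below $4\pi$ by Killip--Ntekoume--Vi\c{s}an~\cite{KNV}, and in general by Harrop-Griffiths--Killip--Vi\c{s}an~\cite{HGKV}. Starting from this last result, Bahouri, Leslie, and Perelman~\cite{BLP} showed that $\sup_t\|u(t)\|_{H^s}\le C(s,\|u_0\|_{H^s})$ for all $s\ge\frac12$. Their method has since been adapted, for $s<1$, to the next flow of the hierarchy~\cite{CCW}.

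Our purpose is to give a simpler proof of the theorem of~\cite{BLP}. We obtain it in a slightly stronger form, with a bound that is linear in the high norm.

\begin{theorem}\label{t:main}
Let $s\ge\frac12$ and $u_0\in H^s(\R)$. Then the solution of \eqref{e:DNLS} satisfies
\[
\sup_{t\in\R}\|u(t)\|_{H^s}\le C\big(s,\|u_0\|_{H^{1/2}}\big)\,\|u_0\|_{H^s},
\]
where $C$ is nondecreasing in its second argument. In particular, the left side is bounded in terms of $s$ and $\|u_0\|_{H^s}$ alone.
\end{theorem}

We take two facts from the literature. Both are also inputs to~\cite{BLP}, and we use none of the results proved in that paper.
\begin{itemize}
\item[(A)] The solution of \eqref{e:DNLS} is global, and $u_0\mapsto u(t)$ is continuous on $H^{1/2}(\R)$ for each $t$ \cite{Takaoka,BP}. If $u_0\in\cS(\R)$, then $u\in C^1(\R;\cS(\R))$ \cite{HO,JLPS}.
\item[(B)] For each $0<\sigma<\frac12$ there is a nondecreasing function $C_\sigma$ such that every Schwartz solution obeys $\sup_t\|u(t)\|_{H^\sigma}\le C_\sigma(\|u_0\|_{H^\sigma})$ \cite[Corollary~1.3]{HGKV}.
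\end{itemize}

To explain the idea, consider the Kaup--Newell spectral problem
\[
\p_x\psi_1=-i\lambda^2\psi_1+\lambda u\psi_2,\qquad
\p_x\psi_2=i\lambda^2\psi_2-\lambda\bar u\psi_1 .
\]
In terms of $h=1/(2i\lambda^2)$ and $w=\psi_1/(\lambda h\psi_2)$, it becomes the Riccati equation
\begin{equation}\label{e:riccati}
w+hw_x=u-\tfrac{ih}{2}\,\bar u w^2 .
\end{equation}
For small real $h$ this has a bounded solution, and $F(h,u)=\int\bar uw\dd x$ is conserved. When $h<0$, the number $e^{iF/2}$ is the transmission coefficient; this identification will not be needed.

The proof in~\cite{BLP} expands the logarithm of the transmission coefficient in powers of $\lambda^{-2}$ and subtracts the polynomial conservation laws from it. Most of the work there goes into identifying these terms and estimating the remainder, by means of a perturbation determinant and a symbol expansion of the resolvent. We never compute the expansion. Instead we take a finite difference of high order in $h$, which removes all its leading terms at once, whatever they are. Iterating \eqref{e:riccati} produces averages of products of translates of $u$ and $\bar u$. On the Fourier side these depend on $h$ only through factors $h^ke^{-ih\omega}$, whose finite differences are explicit, and Young's inequality then finishes the estimate. Integer and noninteger $s$ are handled together, with no induction on $s$.

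Several of the ingredients are borrowed. Generating conservation laws from a Riccati equation is classical and goes back to Miura--Gardner--Kruskal~\cite{MGK}; microscopic conservation laws for the DNLS transmission coefficient were derived by Tang--Xu~\cite{TX}. Recovering Sobolev norms from the transmission coefficient, by integrating or summing over the spectral parameter, is the method of Koch--Tataru~\cite{KT} and Killip--Vi\c{s}an--Zhang~\cite{KVZ}, and is followed in~\cite{BLP}. In~\cite{KVZ}, two values of the spectral parameter are already combined in order to cancel a leading term. What we add is the use of differences of arbitrary order, and the observation that their nonlinear part has a very simple estimate.

In Section~\ref{s:main} we construct $F$, state the key estimate (Lemma~\ref{l:key}), and deduce Theorem~\ref{t:main} from it. Section~\ref{s:key} contains the proof of that estimate.

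Throughout, $\widehat f(\xi)=(2\pi)^{-1/2}\int e^{-ix\xi}f(x)\dd x$, and $C_b$ is the space of bounded continuous functions on $\R$ with the supremum norm. Subscripts on $\lesssim$ list the parameters on which the implicit constant depends.

\section{Proof of the Main Result}\label{s:main}

\subsection{The Conserved Quantity $F(h,u)$}

For $h\in\R$, put
\[
R_hf(x)=\int_0^\infty e^{-y}f(x-hy)\dd y .
\]
If $f\in C_b$, then $R_hf$ is the unique bounded solution $g$ of $g+hg_x=f$. By the inequalities of Minkowski and H\"older,
\begin{equation}\label{e:R}
\|R_hf\|_{L^2}\le\|f\|_{L^2},\qquad \|R_hf\|_{L^\infty}\le|h|^{-1/4}\|f\|_{L^4}\quad(h\ne0).
\end{equation}
Thus, for $u\in\cS(\R)$, the bounded solutions of \eqref{e:riccati} are the fixed points of
\[
\Phi(v)=R_h\big(u-\tfrac{ih}2\,\bar uv^2\big).
\]
We denote the Picard iterates by $w^{(0)}=0$ and $w^{(m+1)}=\Phi(w^{(m)})$.

\begin{lemma}\label{l:picard}
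Let $u\in\cS(\R)$ with $\|u\|_{L^4}\le A$, and let $|h|\le(2A)^{-4}$, so that $\theta:=2A^2|h|^{1/2}\le\frac12$. Then the iterates converge in $C_b$ to a solution $w$ of \eqref{e:riccati}, and $F(h,u):=\int\bar uw\dd x$ satisfies
\begin{equation}\label{e:trunc}
\Big|F(h,u)-\int\bar u\,w^{(m)}\dd x\Big|\le2\theta^m\|u\|_{L^2}^2,\qquad m\ge1 .
\end{equation}
\end{lemma}

\begin{proof}
If $h=0$, then $w=w^{(m)}=u$ for $m\ge1$. Let $h\neq0$, and let $v,v'$ lie in the closed ball of $C_b$ with center $0$ and radius $2A|h|^{-1/4}$. Since $\frac{|h|}2\|v+v'\|_{L^\infty}\le2A|h|^{3/4}$, the bounds \eqref{e:R} give
\begin{align*}
\|\Phi(v)-\Phi(v')\|_{L^\infty}&\le\theta\|v-v'\|_{L^\infty},\\
\|\Phi(v)-\Phi(v')\|_{L^2}&\le2A|h|^{3/4}\|u\|_{L^2}\|v-v'\|_{L^\infty}.
\end{align*}
As $\|\Phi(0)\|_{L^\infty}\le A|h|^{-1/4}$, the first line shows that $\Phi$ is a contraction of the ball into itself. Its fixed point obeys $\|w-w^{(m-1)}\|_{L^\infty}\le2A|h|^{-1/4}\theta^{m-1}$. The second line then gives $\|w-w^{(m)}\|_{L^2}\le2\theta^m\|u\|_{L^2}$, which implies \eqref{e:trunc}.
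\end{proof}

The next Lemma expresses the well-known conservation of the transmission coefficient. We include a direct verification.

\begin{lemma}\label{l:conserved}
Let $u$ be a Schwartz solution of \eqref{e:DNLS} with $\sup_t\|u(t)\|_{L^4}\le A$, and let $|h|\le(2A)^{-4}$. Then $F(h,u(t))$ does not depend on $t$.
\end{lemma}

\begin{proof}
For $h=0$ this is the conservation of mass, so let $h\ne0$. Being the fixed point of a uniform contraction which is $C^1$ in $(t,v)$, the function $w$ belongs to $C^1(\R;C_b)$. By \eqref{e:riccati}, it is smooth in $x$ with bounded derivatives. Set
\[
q=\bar uw,\qquad \rho=\tfrac{ih}2w^2,\qquad \cL f=f+hf_x+ihqf,\qquad Bf=f-\rho\bar f .
\]
The operator $\cL$ is injective on bounded $C^1$ functions: if $\cL f=0$, then $f=-ihR_h(qf)$, and hence $\|f\|_{L^\infty}\le\theta\|f\|_{L^\infty}$ by \eqref{e:R}.

Equation \eqref{e:riccati} reads $w+hw_x=Bu$. Differentiating it in $t$, differentiating it in $x$, and multiplying it by $ihw$, we obtain respectively
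\begin{equation}\label{e:three}
\cL w_t=Bu_t,\qquad \cL w_x=Bu_x,\qquad \cL\rho=ihuw-\rho .
\end{equation}
The middle identity can be rearranged as $h(w_{xx}+iwq_x)=u_x+\rho\bar u_x-w_x$. Apply $\cL$ to both sides. Using \eqref{e:three} and the rule $\cL(fg)=g\cL f+hfg_x$, we get
\begin{align*}
\cL(w_{xx}+iwq_x)&=u_{xx}+\rho\bar u_{xx}+iw(|u|^2)_x,\\
\text{and similarly}\qquad \cL(|u|^2w_x)&=|u|^2Bu_x+hw_x(|u|^2)_x .
\end{align*}
Since $B$ commutes with multiplication by real functions, it follows that
\[
\cL\big(iw_{xx}-wq_x-|u|^2w_x\big)=B(iu_{xx})-|u|^2Bu_x-(|u|^2)_xBu=Bu_t=\cL w_t .
\]
Therefore $w_t=iw_{xx}-wq_x-|u|^2w_x$. Together with $\bar u_t=-i\bar u_{xx}-(|u|^2\bar u)_x$, this gives
\[
\p_tq=\p_x\Big[i(\bar uw_x-\bar u_xw)-|u|^2q-\tfrac12q^2\Big].
\]
The bracket is a Schwartz function of $x$, so $\int q\dd x$ is constant in time.
\end{proof}

\subsection{Finite Differences in $h$}

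From now on $s\ge\frac12$ is fixed, together with the parameters
\begin{equation}\label{e:param}
m=\lceil4s+2\rceil,\qquad n=2^m,\qquad \eps=\frac1n,\qquad \sigma=\frac{1-\eps}2\in\Big(\frac14,\frac12\Big).
\end{equation}
For a function $f$ of $h$, we define the centered difference of order $2n$ at the origin by
\[
\Delta f(h)=\sum_{j=-n}^n(-1)^j\binom{2n}{n+j}f(jh).
\]
Let $S(\tau)=(2-2\cos\tau)^n$. The binomial theorem gives $\Delta[e^{-ih\omega}]=S(h\omega)$ for $\omega\in\R$. Differentiating $k$ times in $\omega$, we find
\begin{equation}\label{e:Delta}
\Delta\big[h^ke^{-ih\omega}\big]=(ih)^kS^{(k)}(h\omega).
\end{equation}
The quadratic part of $F(h,u)$ is $\int\bar uR_hu\dd x=\int_0^\infty\int_\R e^{-y}e^{-ihy\xi}|\widehat u(\xi)|^2\dd\xi\dd y$, and its difference is
\[
Q(h,u):=\Delta\Big[\int\bar uR_hu\dd x\Big]=\int_0^\infty\!\!\int_\R e^{-y}S(hy\xi)\,|\widehat u(\xi)|^2\dd\xi\dd y .
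\]
Since $S$ is even and $0\le S\le4^n$, the substitution $\tau=hy|\xi|$ shows that
\begin{equation}\label{e:Q}
0\le Q(h,u)\le4^n\|u\|_{L^2}^2,\qquad \int_0^\infty Q(h,u)\frac{\dd h}{h^{2s+1}}=\gamma\|u\|_{\dot H^s}^2 .
\end{equation}
Here $\gamma=\Gamma(2s+1)\int_0^\infty S(\tau)\tau^{-2s-1}\dd\tau$ is positive, and it is finite because $0<s<n$.

The key estimate says that the rest of $\Delta F$ is integrable against the same weight.

\begin{lemma}\label{l:key}
Let $A\ge1$, and let $u\in\cS(\R)$ satisfy $\|u\|_{L^4}+\|u\|_{H^\sigma}\le A$. Then
\[
|\Delta F(h,u)-Q(h,u)|\lesssim_{s,A}h^{2s+\eps}\|u\|_{H^s}^2,\qquad 0<h\le h_0:=n^{-1}(2A)^{-4}.
\]
\end{lemma}

Before proving it, we show how it yields the Theorem.

\subsection{Proof of Theorem \ref{t:main}}

Suppose first that $u_0\in\cS(\R)$ and $\|u_0\|_{H^{1/2}}\le r$. By (B) and the embedding $H^\sigma\subset L^4$, there is $A=A(s,r)\ge1$ such that $\|u(t)\|_{L^4}+\|u(t)\|_{H^\sigma}\le A$ for all $t$. For $0<h\le h_0$, Lemma~\ref{l:conserved} gives $\Delta F(h,u(t))=\Delta F(h,u_0)$. Applying Lemma~\ref{l:key} at times $t$ and $0$, we obtain
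\[
Q(h,u(t))\le Q(h,u_0)+C(s,A)\,h^{2s+\eps}\big(\|u(t)\|_{H^s}^2+\|u_0\|_{H^s}^2\big).
\]
Let $0<\delta\le h_0$. We integrate $Q(h,u(t))$ against $h^{-2s-1}\dd h$, using this inequality for $h\le\delta$ and the bound $Q(h,u(t))\le4^n\|u_0\|_{L^2}^2$ for $h>\delta$. By \eqref{e:Q},
\[
\gamma\|u(t)\|_{\dot H^s}^2\le\gamma\|u_0\|_{\dot H^s}^2+\frac{C(s,A)}{\eps}\,\delta^{\eps}\big(\|u(t)\|_{H^s}^2+\|u_0\|_{H^s}^2\big)+\frac{4^n}{2s}\,\delta^{-2s}\|u_0\|_{L^2}^2 .
\]
Now $\|u(t)\|_{H^s}^2\lesssim_s\|u(t)\|_{\dot H^s}^2+\|u_0\|_{L^2}^2$, and these quantities are finite. If $\delta=\delta(s,A)$ is small enough, the term containing $\|u(t)\|_{H^s}^2$ can therefore be absorbed into the left side. This gives $\|u(t)\|_{H^s}\le C(s,r)\|u_0\|_{H^s}$ for all $t$.

For general $u_0\in H^s(\R)$, choose Schwartz data converging to $u_0$ in $H^s$, and use the bound just proved with $r=\|u_0\|_{H^{1/2}}+1$. By (A), the corresponding solutions converge to $u(t)$ in $H^{1/2}$ at each time $t$. The bound passes to the limit by weak lower semicontinuity of the $H^s$ norm. \qed

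\section{Proof of Lemma \ref{l:key}}\label{s:key}

\subsection{Reduction to Finitely Many Terms}

Since $m/2\ge2s+\eps$ and $h\le1$, the estimate \eqref{e:trunc}, applied at the points $jh$ with $|j|\le n$, gives
\begin{equation}\label{e:reduce}
\Big|\Delta F(h,u)-\Delta\Big[\int\bar u\,w^{(m)}\dd x\Big]\Big|\lesssim_{s,A}h^{2s+\eps}\|u\|_{L^2}^2 .
\end{equation}
To describe $w^{(m)}$, let us call \emph{monomial of order $k$} any expression
\[
T(h,x)=h^k\int_{\R^{2k+1}}\prod_{j=1}^{2k+1}v_j(x-hy_j)\dd\mu(y),\qquad h\in\R,
\]
in which each $v_j$ is $u$ or $\bar u$, and $\mu$ is a complex measure, independent of $u$ and $h$, all of whose absolute moments are finite.

The first iterate $w^{(1)}=R_hu$ is a monomial of order $0$. If $T'$ and $T''$ are monomials of orders $k'$ and $k''$, with measures $\mu'$ and $\mu''$, then $-\frac{ih}2R_h(\bar uT'T'')$ is a monomial of order $k'+k''+1$. Its measure is the image of $-\frac i2\mathbf 1_{z>0}\,e^{-z}\dd z\otimes\mu'\otimes\mu''$ under $(z,y',y'')\mapsto(z,y'+z,y''+z)$, where $z$ is added to each coordinate. By induction on the number of iterations, $w^{(m)}-R_hu$ is a finite sum of monomials of orders $1\le k\le2^{m-1}-1$, whose number and measures depend only on $m$.

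In view of \eqref{e:reduce} and the definition of $Q$, it now suffices to show that, for each such monomial $T$, the function $I(h)=\int\bar u(x)T(h,x)\dd x$ satisfies
\begin{equation}\label{e:goal}
|\Delta I(h)|\lesssim_s h^{2s+\eps}\|u\|_{H^s}^2\|u\|_{H^\sigma}^{2k},\qquad 0<h\le1 .
\end{equation}
Note that $k\ge1$ and $2k+2\le n$.

\subsection{Estimating a Monomial}

Write $v_0=\bar u$, $\xi=(\xi_1,\dots,\xi_{2k+1})$, and $\xi_0=-(\xi_1+\dots+\xi_{2k+1})$. By Fourier inversion,
\[
I(h)=(2\pi)^{-k}\iint h^ke^{-ih\,y\cdot\xi}\prod_{j=0}^{2k+1}\widehat{v_j}(\xi_j)\dd\xi\dd\mu(y).
\]
Let $a=2(s-\sigma)$, so that $0<a\le2n-k$ by \eqref{e:param}. The trigonometric polynomial $S$ vanishes to order $2n$ at the origin. Hence
\[
|S^{(k)}(\tau)|\lesssim_s\min\{1,|\tau|^{2n-k}\}\le|\tau|^a .
\]
We apply \eqref{e:Delta} with $\omega=y\cdot\xi$. Since $\int|y|^a\dd|\mu|(y)<\infty$, this gives
\begin{equation}\label{e:DI}
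|\Delta I(h)|\lesssim_s h^{k+a}\int|\xi|^a\prod_{j=0}^{2k+1}|\widehat{v_j}(\xi_j)|\dd\xi .
\end{equation}
The power of $h$ is the one we need, because $k+a\ge1+2s-2\sigma=2s+\eps$.

It remains to bound the integral. The numbers $\xi_0,\dots,\xi_{2k+1}$ sum to zero, so the two largest in modulus are comparable, and
\[
|\xi|^a\lesssim_s\sum_{0\le j<l\le2k+1}|\xi_j|^{s-\sigma}|\xi_l|^{s-\sigma}.
\]
Let $p=\frac{2k+2}{2k+1}$. For nonnegative functions $f_j$, Young's inequality gives
\[
\int\prod_{j=0}^{2k+1}f_j(\xi_j)\dd\xi=(f_0*\dots*f_{2k+1})(0)\le\prod_{j=0}^{2k+1}\|f_j\|_{L^p}.
\]
Moreover,
\[
\frac1p-\frac12=\frac12-\frac1{2k+2}\le\frac12-\frac1n<\sigma,
\]
so H\"older's inequality yields $\|\widehat f\|_{L^p}\lesssim_s\|f\|_{H^\sigma}$. We use this with $f=|\p_x|^{s-\sigma}v_j$ for the two factors that carry a weight, and with $f=v_j$ for the other $2k$ factors. The integral in \eqref{e:DI} is thus at most $C(s)\|u\|_{H^s}^2\|u\|_{H^\sigma}^{2k}$. This proves \eqref{e:goal}, and with it Lemma~\ref{l:key}. \qed

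\end{document}
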